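\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Uniform Lyndon interpolants of optimal size\\ for interpretability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\interp{\mathbin{\rhd}}
\newcommand\nec{\Box}
\newcommand\pos{\Diamond}
\newcommand\IL{\mathsf{IL}}
\newcommand\ILz{\mathsf{IL}_0}
\newcommand\ILP{\mathsf{ILP}}
\newcommand\ILM{\mathsf{ILM}}
\newcommand\GL{\mathsf{GL}}
\newcommand\dia[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator\lit{Lit}
\DeclareMathOperator\md{md}
\DeclareMathOperator\rk{rk}

\begin{document}
\maketitle

\begin{abstract}
We prove that the interpretability logics $\IL$ and $\ILP$ have uniform Lyndon interpolation, and we determine how large the interpolants are.
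A formula with $n$ subformulas has an interpolant with $2^{O(n\log n)}$ subformulas.
This is optimal up to the constant in the exponent, even when polarities are ignored.
The proof is semantic: it defines bisimulation quantifiers over finite Veltman models by explicit formulas, without fixpoints.
It also covers $\IL^-(\mathrm{J2}_+,\mathrm{J5})$, the extensions of $\IL$ and $\ILP$ by reflection, and the unary fragments of $\IL$, $\ILP$ and $\ILM$.
For the provability logic $\GL$ it gives uniform interpolants of the optimal size $2^{\Theta(n)}$.
\end{abstract}

\section{Introduction}

The subject of this paper is interpolation in the interpretability logic $\IL$ \cite{Visser1990}.
Horvat, Sierra Miranda and Studer \cite{HSS} proved that $\IL$ and $\ILP$ have uniform interpolation.
They read a system of modal equations off a cyclic proof search and solve it by repeated use of the fixpoint theorem.
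Their theorem does not control the polarity of variables, and it comes with no bound on the size of the interpolant.
They leave open the Lyndon version of the theorem, the case of unary interpretability logics, and the existence of a semantic proof.

We settle these three questions and find the worst-case size of the interpolants.
Size is measured by the number of distinct subformulas, and $n$ is the size of the given formula.
The paper makes three contributions.
\begin{enumerate}
\item Polarity-sensitive bisimulation quantifiers are definable over finite Veltman models (Theorem~\ref{th:quantifier}).
Hence $\IL$ has uniform Lyndon interpolation.
The same holds for its sublogic $\IL^-(\mathrm{J2}_+,\mathrm{J5})$ (Theorem~\ref{th:ulip}).
\item The interpolants have size $2^{O(n\log n)}$ and modal depth $O(n)$ (Theorem~\ref{th:upper}).
Conversely, there are formulas of length $O(n)$ all of whose uniform interpolants have size at least $n!$ (Theorem~\ref{th:lower}).
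The factorial is caused by the binary modality: for $\GL$ the worst-case size is $2^{\Theta(n)}$ (Theorem~\ref{th:GL}).
\item Uniform Lyndon interpolation, with the same upper bounds, holds for $\ILP$, for $\IL^\omega$ and $\ILP^\omega$, and for the unary fragments of $\IL$, $\ILP$ and $\ILM$ (Theorems~\ref{th:omega}, \ref{th:ILP} and~\ref{th:unary}).
The full logic $\ILM$ lacks even Craig interpolation, by a result of Ignatiev (see \cite{AHD}).
\end{enumerate}

\textbf{Related Work.}
Three lines of research lead to these results.
The first is interpolation for interpretability logics.
Craig interpolation for $\IL$ and $\ILP$ is due to Areces, Hoogland and de Jongh \cite{AHD}, and de Rijke \cite{deRijke} introduced and studied the unary fragments.
Iwata, Kurahashi and Okawa \cite{IKO} examined twelve sublogics of $\IL$ and found that only $\IL^-(\mathrm{J2}_+,\mathrm{J5})$ and $\IL$ itself have Craig interpolation.
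The closest work is \cite{HSS}.
We do not use its calculi, but one step of our recursion is modelled on its pre-interpolant.
In particular, the conjuncts indexed by sequences of $\interp$-formulas come from there.

The second is uniform interpolation for provability logics.
Shavrukov \cite{Shavrukov} proved it for $\GL$.
Visser \cite{Visser1996} gave a proof by bounded bisimulations and identified the interpolants with bisimulation quantifiers.
Our rank function is in the spirit of the depth measure in his proof.
Kurahashi \cite{Kurahashi} introduced uniform Lyndon interpolation and proved it for $\GL$, using bisimulations that respect polarity.
Sierra Miranda and Studer recently established it by non-wellfounded proofs for $\mathsf{GLS}$, for bimodal provability logics and for Sacchetti's logics \cite{SSgls,SSbimodal,SSsacchetti}.
We know of no earlier proof for $\IL$.

The third is the size of interpolants.
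Ten Cate, Kuijer and Wolter \cite{TKW} prove exponential lower bounds for many modal logics, including $\GL$.
They report that only non-elementary constructions of uniform interpolants are known for $\GL$.
As far as we know, the upper bounds below are the first elementary ones for $\GL$ as well as for $\IL$.

\textbf{Summary of Sections.}
Section~\ref{sec:prelim} fixes the logics and their semantics.
In Section~\ref{sec:ulip} we construct the interpolant and verify it.
Section~\ref{sec:size} contains the upper and lower bounds.
Section~\ref{sec:other} carries the results over to other logics.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and the known results on which we rely.

\subsection{Interpretability Logics}

Formulas are generated by $\phi ::= p \mid \bot \mid \phi\to\phi \mid \phi\interp\phi$.
The other Boolean connectives are the usual abbreviations, and
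$\nec\phi=\neg\phi\interp\bot$, $\pos\phi=\neg(\phi\interp\bot)$, $\boxdot\phi=\phi\wedge\nec\phi$.
We write $|\phi|$ for the \emph{length} of $\phi$ as a tree, $\|\phi\|$ for its \emph{size}, i.e., the number of its distinct subformulas, and $\md(\phi)$ for the nesting depth of $\interp$ in $\phi$.

\begin{definition}
The logic $\IL$ has the rules of modus ponens and necessitation.
Its axioms are the tautologies, the schemes (K), (4) and (L) of $\GL$, and
\begin{align*}
&(\mathrm{J1})\ \ \nec(\phi\to\psi)\to(\phi\interp\psi), &&(\mathrm{J2})\ \ (\phi\interp\chi)\wedge(\chi\interp\psi)\to(\phi\interp\psi),\\
&(\mathrm{J3})\ \ (\phi\interp\psi)\wedge(\chi\interp\psi)\to((\phi\vee\chi)\interp\psi), &&(\mathrm{J4})\ \ (\phi\interp\psi)\to(\pos\phi\to\pos\psi),\\
&(\mathrm{J5})\ \ \pos\phi\interp\phi.
\end{align*}
The logics $\ILP$ and $\ILM$ have, respectively, the additional scheme
\[
(\mathrm P)\ \ (\phi\interp\psi)\to\nec(\phi\interp\psi),\qquad
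(\mathrm M)\ \ (\phi\interp\psi)\to((\phi\wedge\nec\chi)\interp(\psi\wedge\nec\chi)).
\]
For a logic $L$, we let $L^\omega$ be the closure under modus ponens of the theorems of $L$ and all formulas $\nec\phi\to\phi$.
\end{definition}

We write $\ILz$ for the sublogic $\IL^-(\mathrm{J2}_+,\mathrm{J5})$ of $\IL$ introduced in \cite{KO}.
We will use it only through Theorem~\ref{th:complete}, which may serve as its definition.

A \emph{literal} is a formula $p$ or $\neg p$, and a \emph{vocabulary} is any set of literals.
The vocabulary $\overline V$ arises from $V$ by exchanging $p$ and $\neg p$ for all $p$.
We put $\lit(p)=\{p\}$, $\lit(\bot)=\varnothing$ and
\[
\lit(\phi\to\psi)=\lit(\phi\interp\psi)=\overline{\lit(\phi)}\cup\lit(\psi).
\]

\begin{definition}\label{def:ulip}
A formula $\iota$ is an \emph{$L$-uniform Lyndon interpolant} of $\phi$ over $V$ if
\begin{enumerate}
\item $\lit(\iota)\subseteq\lit(\phi)\cap V$,
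\item $L\vdash\phi\to\iota$,
\item $L\vdash\iota\to\psi$ whenever $L\vdash\phi\to\psi$ and $\lit(\phi)\cap\lit(\psi)\subseteq V$.
\end{enumerate}
$L$ has \emph{uniform Lyndon interpolation} if such an $\iota$ exists for all $\phi$ and $V$.
\end{definition}

An \emph{$L$-uniform interpolant}, as in \cite{HSS}, is the weaker notion in which $V=\overline V$, condition 1 only asks for $\lit(\iota)\subseteq V$, and condition 3 is only required when $\lit(\psi)\subseteq V$.

\subsection{Models and Bisimulations}

For a relation $R$ we write $R[w]=\{x\mid wRx\}$.

\begin{definition}
A \emph{model} is a tuple $M=(W,R,(S_w)_{w\in W},\Vdash)$ in which $R$ is a transitive irreflexive relation on the finite non-empty set $W$, each $S_w$ is a transitive relation on $R[w]$, and $wRxRy$ implies $xS_wy$.
The relation $\Vdash$ is classical on the Boolean connectives, and $w\Vdash\phi\interp\psi$ iff for every $x\in R[w]$ with $x\Vdash\phi$ there is a $y\in S_w[x]$ with $y\Vdash\psi$.
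We call $M$ a \emph{Veltman model} if each $S_w$ is reflexive on $R[w]$.
\end{definition}

\begin{theorem}[\cite{dJV,KO}, see also {\cite[Section 2]{IKO}}]\label{th:complete}
$\ILz\vdash\phi$ iff $\phi$ is true at all worlds of all models.
$\IL\vdash\phi$ iff $\phi$ is true at all worlds of all Veltman models.
\end{theorem}

For a set $U$ of worlds and a set $\Gamma$ of formulas, $U\Vdash\Gamma$ means that every member of $U$ satisfies every member of $\Gamma$.
A set $U\subseteq R[w]$ is \emph{$w$-closed} if $S_w[u]\subseteq U$ for all $u\in U$.
In that case also $R[u]\subseteq U$ for all $u\in U$, because $R[u]\subseteq S_w[u]$.
For $x\in R[w]$, the sets $S_w[x]$ and $\{x\}\cup S_w[x]$ are $w$-closed, and unions of $w$-closed sets are $w$-closed.
If $\chi$ holds somewhere in a $w$-closed set, then so does $\chi\wedge\neg\pos\chi$, since we can pass to an $R$-maximal witness.

It will be convenient to work with two monotone modalities, $[\alpha,\beta]=\neg\alpha\interp\beta$ and $\dia\gamma\delta=\neg(\gamma\interp\neg\delta)$.
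Their truth conditions are
\begin{align*}
w\Vdash[\alpha,\beta] &\iff \text{for all }x\in R[w],\ x\Vdash\alpha\text{ or some }y\in S_w[x]\text{ satisfies }\beta,\\
w\Vdash\dia\gamma\delta &\iff \text{for some }x\in R[w],\ x\Vdash\gamma\text{ and }S_w[x]\Vdash\delta.
\end{align*}
\emph{Normal formulas} are built from literals, $\top$ and $\bot$ by $\wedge$, $\vee$ and these two modalities.
Their subformulas are understood with respect to this grammar.
In every model $\alpha\interp\beta$ is equivalent to $[\neg\alpha,\beta]$, and its negation to $\dia\alpha{\neg\beta}$.
So pushing negations inwards turns any $\phi$ into an equivalent \emph{normal form}, which has the same literals and at most $2\|\phi\|$ subformulas.
Unfolding the abbreviations in a normal formula increases the size by at most a constant factor.

The next notion combines Visser's bisimulations for Veltman models \cite{Visser1990} with a one-sided atomic clause as in \cite{Kurahashi}.

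\begin{definition}
A \emph{$V$-bisimulation} from $M$ to $M'$ is a relation $Z\subseteq W\times W'$ such that $wZw'$ implies the following.
\begin{enumerate}
\item (Literals) If $\ell\in V$ and $w\Vdash\ell$, then $w'\Vdash\ell$.
\item (Forth) For each $x\in R[w]$ there is an $x'\in R'[w']$ with $xZx'$ such that for each $y'\in S'_{w'}[x']$ there is a $y\in S_w[x]$ with $yZy'$.
\item (Back) For each $x'\in R'[w']$ there is an $x\in R[w]$ with $xZx'$ such that for each $y\in S_w[x]$ there is a $y'\in S'_{w'}[x']$ with $yZy'$.
\end{enumerate}
We write $M,w\preceq_V M',w'$ if $wZw'$ for some such $Z$.
\end{definition}

\begin{lemma}\label{lm:preservation}
If $M,w\preceq_V M',w'$, $\lit(\psi)\subseteq V$ and $w\Vdash\psi$, then $w'\Vdash\psi$.
\end{lemma}
\begin{proof}
By induction on the normal form of $\psi$, where only the modal cases need an argument.
Let $w\Vdash[\alpha,\beta]$ and $x'\in R'[w']$, and take $x$ by (Back).
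If $x\Vdash\alpha$, then $x'\Vdash\alpha$.
Otherwise some $y\in S_w[x]$ satisfies $\beta$, and so does its partner in $S'_{w'}[x']$.
Next, let $x$ witness $w\Vdash\dia\gamma\delta$, and take $x'$ by (Forth).
Then $x'\Vdash\gamma$, and each member of $S'_{w'}[x']$ inherits $\delta$ from a member of $S_w[x]$.
\end{proof}

A model is \emph{rooted at $w$} if $W=\{w\}\cup R[w]$.
Restricting $M$ to $\{w\}\cup R[w]$ preserves truth at the remaining worlds, and it preserves $M,w\preceq_V M',w'$.

\section{Uniform Lyndon interpolation}\label{sec:ulip}

We will write down a formula that holds at $w'$ exactly when $M,w\preceq_V M',w'$ for some world $w$ satisfying $\phi$.
We do this first for arbitrary models and treat Veltman models at the end.

\subsection{Construction of the interpolant}

Fix a vocabulary $V$ and a normal formula $\phi$.
Let $\Sigma$ be the set of subformulas of $\phi$, and let $m$ be the number of those of shape $[\alpha,\beta]$ or $\dia\gamma\delta$.
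We sort the arguments of the modalities into two sets, each with at most $m$ elements:
\[
\mathcal G=\{\alpha\mid[\alpha,\beta]\in\Sigma\}\cup\{\delta\mid\dia\gamma\delta\in\Sigma\},\qquad
\mathcal H=\{\beta\mid[\alpha,\beta]\in\Sigma\}\cup\{\gamma\mid\dia\gamma\delta\in\Sigma\}.
\]
A set $t\subseteq\Sigma$ is \emph{saturated} if it contains neither $\bot$ nor a pair $p,\neg p$, it contains both conjuncts of each of its conjunctions, and it contains a disjunct of each of its disjunctions.
We let $I(t)$ be the set of members of $t$ of shape $[\alpha,\beta]$, and we write such a member $i$ as $[\alpha_i,\beta_i]$.
For $\Theta\subseteq\mathcal G$ and $K\subseteq I(t)$ we put
\[
\Theta_K=\Theta\cup\{\alpha_i\mid i\in K\}.
\]

The formula $F_k(\Gamma,\Theta)$ below is meant to say that, up to $\preceq_V$, we can make $\Gamma$ true at the present world and $\Theta$ true at all its successors.
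It takes for granted that $\Theta$ can be made true from each successor onwards.
This is the reason for the case $\top$ in the definition of $C_k$.
Together with the counter $k$, that case takes the place of the fixpoints in \cite{HSS}.

\begin{definition}\label{def:F}
For $\Gamma\subseteq\Sigma$ and $\Theta\subseteq\mathcal G$ we define $F_k(\Gamma,\Theta)$ by recursion on $k$, starting from $F_0(\Gamma,\Theta)=\bot$.
Given $F_k$, we use the following abbreviations.
\begin{enumerate}
\item For $\Theta\subseteq\Xi\subseteq\mathcal G$ and $\chi\in\mathcal H$,
\[
C_k(\Theta,\Xi)=\begin{cases}\top&\text{if }\Xi=\Theta,\\ F_k(\Xi,\Xi)&\text{otherwise,}\end{cases}
\qquad E_k(\Xi,\chi)=F_k(\Xi\cup\{\chi\},\Xi).
\]
\item For a sequence $s=(i_0,\dots,i_{r-1})$ of distinct members of $I(t)$, with $K_j=\{i_0,\dots,i_{j-1}\}$,
\[
B_k(\Theta,s)=\Big[\,C_k(\Theta,\Theta_{K_r}),\ \bigvee_{j<r}E_k(\Theta_{K_j},\beta_{i_j})\Big].
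\]
\item For $d=\dia\gamma\delta\in t$ and $K\subseteq I(t)$, with $\Xi=\Theta_K\cup\{\delta\}$,
\[
D_k(\Theta,t,d,K)=\dia{F_k(\Theta_K\cup\{\gamma\},\Xi)}{C_k(\Theta,\Xi)}\ \wedge\bigwedge_{i\in I(t)\setminus K}\dia{E_k(\Xi,\beta_i)}{C_k(\Theta,\Xi)}.
\]
\end{enumerate}
Then
\[
F_{k+1}(\Gamma,\Theta)=\bigvee_{t}\Big(\bigwedge(t\cap V)\ \wedge\ \bigwedge_s B_k(\Theta,s)\ \wedge\ \bigwedge_d\bigvee_K D_k(\Theta,t,d,K)\Big),
\]
where $t$ ranges over the saturated supersets of $\Gamma$, and $s$, $d$, $K$ range as in 2 and 3.
Finally, we set $\iota_\phi=F_{2m+1}(\{\phi\},\varnothing)$.
\end{definition}

All these formulas are normal, and literals enter only through $t\cap V$.
Therefore $\lit(\iota_\phi)\subseteq\lit(\phi)\cap V$.

\subsection{Verification}

We first show that $2m+1$ steps of the recursion are enough.
The \emph{rank} of a world $w$ and a set $\Theta\subseteq\mathcal G$ is
\[
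\rk(w,\Theta)=|\mathcal G\setminus\Theta|+|\{\chi\in\mathcal H\mid w\Vdash\pos\chi\}|\le 2m.
\]

\begin{lemma}\label{lm:first}
If $w\Vdash\Gamma$, $R[w]\Vdash\Theta$ and $k>\rk(w,\Theta)$, then $w\Vdash F_k(\Gamma,\Theta)$.
\end{lemma}
\begin{proof}
By induction on $k$, the case $k=0$ being vacuous.
Assume the lemma for $k$, and let $w\Vdash\Gamma$, $R[w]\Vdash\Theta$ and $k\ge\rk(w,\Theta)$.
For $y\in R[w]$ and $\Theta\subseteq\Xi\subseteq\mathcal G$ with $R[y]\Vdash\Xi$ we have:
\begin{itemize}
\item[(a)] if $y\Vdash\Xi$, then $y\Vdash C_k(\Theta,\Xi)$;
\item[(b)] if $\Delta\subseteq\Sigma$, $y\Vdash\Delta$ and $y\Vdash\chi\wedge\neg\pos\chi$ for some $\chi\in\mathcal H$, then $y\Vdash F_k(\Delta,\Xi)$.
\end{itemize}
Indeed, neither summand of the rank grows when we pass from $(w,\Theta)$ to $(y,\Xi)$.
In (a) there is nothing to show if $\Xi=\Theta$, and otherwise the first summand drops.
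In (b) the second summand drops, since $w\Vdash\pos\chi$.
So the induction hypothesis applies.

The set $t=\{\chi\in\Sigma\mid w\Vdash\chi\}$ is saturated and contains $\Gamma$, and $w\Vdash t\cap V$.
We check the remaining conjuncts in the disjunct of $F_{k+1}(\Gamma,\Theta)$ given by $t$.
For $x\in R[w]$ let
\[
K(x)=\{i\in I(t)\mid\text{no member of }S_w[x]\text{ satisfies }\beta_i\}.
\]
If $y\in\{x\}\cup S_w[x]$, then $S_w[y]\subseteq S_w[x]$.
For $i\in K(x)$, the truth of $[\alpha_i,\beta_i]$ at $w$ therefore gives $y\Vdash\alpha_i$.
Thus
\begin{equation}\tag{i}
\{x\}\cup S_w[x]\Vdash\Theta_{K(x)}.
\end{equation}
Recall that this set of worlds is closed under $R$-successors.

Conjunct $B_k(\Theta,s)$.
Let $s=(i_0,\dots,i_{r-1})$ and $x\in R[w]$.
If $K_r\subseteq K(x)$, then $x\Vdash C_k(\Theta,\Theta_{K_r})$ by (i) and (a).
Otherwise let $j$ be least with $i_j\notin K(x)$.
Then $K_j\subseteq K(x)$, and some $y\in S_w[x]$ satisfies $\beta_{i_j}\wedge\neg\pos\beta_{i_j}$.
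By (i) and (b), $y\Vdash E_k(\Theta_{K_j},\beta_{i_j})$.

Conjunct for $d=\dia\gamma\delta\in t$.
Take $x\in R[w]$ with $x\Vdash\gamma$ and $S_w[x]\Vdash\delta$.
Moving $x$ along $R$ can only shrink $S_w[x]$, so we may assume $x\Vdash\neg\pos\gamma$.
Put $K=K(x)$ and $\Xi=\Theta_K\cup\{\delta\}$.
By (i) we have $x\Vdash\Theta_K$ and $S_w[x]\Vdash\Xi$.
Hence $S_w[x]\Vdash C_k(\Theta,\Xi)$ by (a), and $x\Vdash F_k(\Theta_K\cup\{\gamma\},\Xi)$ by (b).
For $i\in I(t)\setminus K$ choose $y\in S_w[x]$ satisfying $\beta_i\wedge\neg\pos\beta_i$.
Then $y\Vdash E_k(\Xi,\beta_i)$ by (b), and $S_w[y]\Vdash C_k(\Theta,\Xi)$ because $S_w[y]\subseteq S_w[x]$.
So $w\Vdash D_k(\Theta,t,d,K)$.
\end{proof}

For the other direction we have to build models.
Fix a model $M'$.
A world $w'$ of $M'$ \emph{realizes} $(\Gamma,\Theta)$ if there are $M$ and $w$ with $M,w\preceq_V M',w'$ such that $w\Vdash\Gamma$ and $R[w]\Vdash\Theta$.
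We call $M$ a \emph{witness} and always take it to be rooted at $w$.
We say that $w'$ \emph{carries} $\Theta$ if it realizes $(\Theta,\Theta)$.

\begin{definition}
Let $w'\in W'$, let $t$ be saturated and let $\Theta\subseteq\mathcal G$.
A \emph{block} for $w',t,\Theta$ is a tuple $(x',\Delta,\Xi,K,U)$, where $x'\in R'[w']$, $K\subseteq I(t)$, $\Theta_K\subseteq\Delta\subseteq\Sigma$, $\Theta_K\subseteq\Xi\subseteq\mathcal G$ and $U$ is $w'$-closed, such that
\begin{enumerate}
\item $x'$ realizes $(\Delta,\Xi)$ and $S'_{w'}[x']\subseteq U$,
\item every member of $U$ carries $\Xi$,
\item for each $i\in I(t)\setminus K$, some $y'_i\in R'[w']$ with $S'_{w'}[y'_i]\subseteq U$ realizes $(\Xi\cup\{\beta_i\},\Xi)$.
\end{enumerate}
We call $x'$ the \emph{entry} of the block.
The block is \emph{tight} if $U=S'_{w'}[x']$ and all $y'_i$ can be chosen in $U$.
\end{definition}

\begin{lemma}[Gluing]\label{lm:gluing}
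Let $t$ be saturated, $\Theta\subseteq\mathcal G$ and $w'\Vdash t\cap V$.
Suppose that every $x'\in R'[w']$ is the entry of a tight block, and that for every $\dia\gamma\delta\in t$ there is a block with $\gamma\in\Delta$ and $\delta\in\Xi$.
Then $w'$ realizes $(t,\Theta)$.
\end{lemma}
\begin{proof}
Select one block for each of the finitely many requirements, choosing the $y'_i$ in $U$ when the block is tight.
For each selected block take a witness for condition 1, a witness for each member of $U$ in condition 2, and a witness for each $i$ in condition 3.
Make all witnesses of all blocks pairwise disjoint, and let $Z_0$ be the union of their $V$-bisimulations to $M'$.

Consider one block.
Let $Q$ be the set of all worlds of its witnesses, let $x$ be the root of the witness for condition 1, and put $P=Q\setminus\{x\}$.
Then:
\begin{itemize}
\item[(a)] $x\Vdash\Delta$, $P\Vdash\Xi$, and for each $i\in I(t)\setminus K$ some member of $P$ satisfies $\beta_i$;
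\item[(b)] for each $u'\in U$ there is a $u\in P$ with $uZ_0u'$;
\item[(c)] for each $u\in Q$ there is a $u'\in R'[w']$ with $uZ_0u'$ and $S'_{w'}[u']\subseteq U$;
\item[(d)] if the block is tight, then for each $u\in P$ there is a $u'\in U$ with $uZ_0u'$.
\end{itemize}
Here (a) and (b) hold by the choice of the witnesses, and so do (c) and (d) when $u$ is a root.
Otherwise $vRu$ for a root $v$, whose partner $v'$ satisfies $S'_{w'}[v']\subseteq U$.
By (Forth), $u$ has a partner in $R'[v']\subseteq S'_{w'}[v']\subseteq U$.
As $U$ is $w'$-closed, this gives (c) and (d).

Let $M$ be the union of all witnesses together with a new world $w$ that is $R$-below all of them.
Let $S_w$ be the union of the sets $Q\times P$, one for each selected block.
This relation is transitive.
If $u\in Q$ and $uRv$, then $v$ is not a root, so $v\in P$ and $uS_wv$.
Hence $M$ is a model, and truth at the old worlds is unchanged.
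At $w$ we make the literals of $t$ true, and we give each remaining variable its value at $w'$.

We claim that $Z_0\cup\{(w,w')\}$ is a $V$-bisimulation.
Only the new pair has to be checked.
(Literals) follows from $w'\Vdash t\cap V$.
(Forth) follows from (c) and (b), since $S_w[u]=P$ for $u\in Q$.
For (Back), given $x'\in R'[w']$, take the world $x$ of the tight block with entry $x'$.
Then $xZ_0x'$, $S_w[x]=P$ and $S'_{w'}[x']=U$, so (d) is the required condition.

By (a), every block has $Q\Vdash\Theta_K$.
In particular $R[w]\Vdash\Theta$.
Let $i\in I(t)$ and $u\in Q$.
If $i\in K$, then $u\Vdash\alpha_i$, and otherwise some member of $P=S_w[u]$ satisfies $\beta_i$.
So $w\Vdash[\alpha_i,\beta_i]$.
Each $\dia\gamma\delta\in t$ is witnessed by the world $x$ of the block selected for it, again by (a).
As $t$ is saturated, an induction over $\wedge$ and $\vee$ gives $w\Vdash t$.
\end{proof}

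\begin{lemma}\label{lm:second}
If $w'\Vdash F_k(\Gamma,\Theta)$ and every member of $R'[w']$ carries $\Theta$, then $w'$ realizes $(\Gamma,\Theta)$.
\end{lemma}
\begin{proof}
By induction on $k$, the case $k=0$ being vacuous.
Assume the lemma for $k$.
Let $w'$ satisfy the disjunct of $F_{k+1}(\Gamma,\Theta)$ given by $t\supseteq\Gamma$, and let all members of $R'[w']$ carry $\Theta$.
We abbreviate $S'_{w'}$ by $S'$.

\emph{Claim.} Let $U$ be $w'$-closed, $\Theta\subseteq\Xi\subseteq\mathcal G$ and $U\Vdash C_k(\Theta,\Xi)$.
Then every member of $U$ carries $\Xi$.
Moreover, every $y'\in R'[w']$ with $S'[y']\subseteq U$ and $y'\Vdash F_k(\Delta,\Xi)$ realizes $(\Delta,\Xi)$.

If $\Xi=\Theta$, the first assertion holds by assumption.
Otherwise $U\Vdash F_k(\Xi,\Xi)$, and we argue by a subinduction on $|R'[u']|$ for $u'\in U$.
The members of $R'[u']$ lie in $U$ and have fewer successors, so they carry $\Xi$.
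By the lemma for $k$, $u'$ carries $\Xi$ as well.
The second assertion follows from the first and the lemma for $k$, because $R'[y']\subseteq S'[y']\subseteq U$.
This proves the claim.

It remains to supply the blocks required by Lemma~\ref{lm:gluing}.

Tight block with entry $x'$.
Put $U=S'[x']$.
Consider the sequences $(i_0,\dots,i_{r-1})$ of distinct members of $I(t)$ such that, for each $j<r$, no member of $U$ satisfies $E_k(\Theta_{K_j},\beta_{i_j})$.
The empty sequence is one of them.
Let $s$ be a longest one, and let $K$ be the set of its entries.
Every $z'\in\{x'\}\cup U$ has $S'[z']\subseteq U$, so no member of $S'[z']$ satisfies the second argument of $B_k(\Theta,s)$.
Since $w'\Vdash B_k(\Theta,s)$, we get
\[
\{x'\}\cup U\Vdash C_k(\Theta,\Theta_K).
\]
By the claim, $x'$ and all members of $U$ carry $\Theta_K$.
If $i\in I(t)\setminus K$, then $s$ cannot be extended by $i$, so some $y'_i\in U$ satisfies $E_k(\Theta_K,\beta_i)$.
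By the claim, $y'_i$ realizes $(\Theta_K\cup\{\beta_i\},\Theta_K)$.
Thus $(x',\Theta_K,\Theta_K,K,U)$ is a tight block.

Block for $d=\dia\gamma\delta\in t$.
Choose $K$ with $w'\Vdash D_k(\Theta,t,d,K)$, and put $\Delta=\Theta_K\cup\{\gamma\}$ and $\Xi=\Theta_K\cup\{\delta\}$.
Let $x'$ and $y'_i$, for $i\in I(t)\setminus K$, be worlds of $R'[w']$ that witness the conjuncts of this formula.
The set $U=S'[x']\cup\bigcup_iS'[y'_i]$ is $w'$-closed, and $U\Vdash C_k(\Theta,\Xi)$.
By the claim, the members of $U$ carry $\Xi$, the world $x'$ realizes $(\Delta,\Xi)$, and each $y'_i$ realizes $(\Xi\cup\{\beta_i\},\Xi)$.
Thus $(x',\Delta,\Xi,K,U)$ is a block.
\end{proof}

We now return to arbitrary formulas $\phi$.

\begin{theorem}[Bisimulation quantifiers]\label{th:quantifier}
Let $\mathcal C$ be the class of all models or the class of Veltman models.
For all $\phi$ and $V$ there is a formula $\iota$ with $\lit(\iota)\subseteq\lit(\phi)\cap V$ such that, for every $M'\in\mathcal C$ and every world $w'$ of $M'$,
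\[
w'\Vdash\iota\iff\text{there are }M\in\mathcal C\text{ and }w\text{ with }M,w\preceq_VM',w'\text{ and }w\Vdash\phi.
\]
\end{theorem}
\begin{proof}
We may assume that $\phi$ is normal.

For the class of all models take $\iota=\iota_\phi$.
Every world carries $\varnothing$, since the identity is a $V$-bisimulation.
So the direction from left to right is Lemma~\ref{lm:second}.
Conversely, $w\Vdash\phi$ gives $w\Vdash\iota_\phi$ by Lemma~\ref{lm:first}, and then $w'\Vdash\iota_\phi$ by Lemma~\ref{lm:preservation}.

For Veltman models, define $\chi^\flat$ for normal $\chi$ by $\dia\gamma\delta^\flat=\dia{\gamma^\flat\wedge\delta^\flat}{\delta^\flat}$, letting $\flat$ fix literals and constants and commute with the other constructors.
Take $\iota=\iota_{\phi^\flat}$.
In Veltman models $\phi$ and $\phi^\flat$ are equivalent, which gives the direction from right to left.

Conversely, let $w'\Vdash\iota$ in a Veltman model $M'$.
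We get a model $M$, a world $w\Vdash\phi^\flat$, and a $V$-bisimulation $Z$ with $wZw'$.
Let $M^r$ be the Veltman model obtained by making each $S_u$ reflexive on $R[u]$.
The only possible new member of $S_u[x]$ is $x$.
Hence, by induction on $\chi$, if $\chi^\flat$ holds at a world of $M$, then $\chi$ holds at that world in $M^r$.
Moreover, $Z$ is a $V$-bisimulation from $M^r$ to $M'$.
Enlarging $S_u[x]$ cannot harm (Forth), and in (Back) the new member $x$ has the partner $x'\in S'_{u'}[x']$.
So $M^r$ and $w$ are as required.
\end{proof}

\begin{theorem}\label{th:ulip}
$\ILz$ and $\IL$ have uniform Lyndon interpolation.
\end{theorem}
\begin{proof}
Definition~\ref{def:ulip} depends only on $V\cap\lit(\phi)$, so we may assume that $V$ contains all literals outside $\lit(\phi)$.
Let $\mathcal C$ be the class for which the logic is complete by Theorem~\ref{th:complete}, and take $\iota$ from Theorem~\ref{th:quantifier}.
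Condition 1 holds, and condition 2 follows by using the identity bisimulation.
Let $\psi$ be as in condition 3, so that $\lit(\psi)\subseteq V$.
If $w'\Vdash\iota$ in $M'\in\mathcal C$, then $M,w\preceq_VM',w'$ for some $M\in\mathcal C$ and $w\Vdash\phi$.
Then $w\Vdash\psi$ by soundness, and $w'\Vdash\psi$ by Lemma~\ref{lm:preservation}.
By completeness, $\iota\to\psi$ is provable.
\end{proof}

Uniform Lyndon interpolation implies Craig interpolation, which fails for the other ten logics of \cite[Table 1]{IKO}.
This gives the following classification.

\begin{corollary}
For the twelve sublogics of $\IL$ studied in \cite{IKO}, Craig interpolation and uniform Lyndon interpolation are equivalent.
\end{corollary}

\section{Size of the interpolants}\label{sec:size}

We count the subformulas of the interpolant and then show that the count cannot be essentially improved.

\subsection{Upper bound}

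A subformula occurs \emph{positively} if it has an occurrence inside an even number of antecedents of $\to$ and $\interp$.

\begin{theorem}\label{th:upper}
Let $n=\|\phi\|$, and let $b$ be the number of distinct $\interp$-formulas that occur positively in $\phi$.
The interpolant $\iota$ of Theorem~\ref{th:ulip} satisfies
\[
\|\iota\|\le b!\cdot2^{O(n)}\le2^{O(n\log n)},\qquad\md(\iota)\le4n+1,\qquad|\iota|\le2^{O(n^2\log n)}.
\]
With shared subformulas, it can be computed from $\phi$ and $V\cap\lit(\phi)$ in time $2^{O(n\log n)}$.
\end{theorem}
\begin{proof}
Definition~\ref{def:F} is applied to the normal form of $\phi$ or to its $\flat$-translation.
In both cases $|\Sigma|\le4n$, $m\le2n$ and $|I(t)|\le b$.
There are $2^{O(n)}$ triples $(k,\Gamma,\Theta)$ with $k\le2m+1$.
Each $F_{k+1}(\Gamma,\Theta)$ has at most $2^{4n}$ disjuncts.
A disjunct involves at most $\sum_{r\le b}b!/(b-r)!\le3\cdot b!$ formulas $B_k$ and at most $m2^b$ formulas $D_k$.
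Each of these is built from formulas $F_k(\cdot,\cdot)$ with $O(n)$ connectives and one layer of modalities.

So every triple contributes $b!\cdot2^{O(n)}$ symbols, which can be listed directly from the definition.
This gives the bounds on size and time.
Also $\md(F_k(\Gamma,\Theta))\le k$.
Finally, each of the at most $4n+1$ steps multiplies the length by at most $b!\cdot2^{O(n)}$.
\end{proof}

\subsection{Lower bound}

The factor $b!$ comes from the sequences $s$, which correspond to the orderings in the modal rule of \cite{HSS}.
To show that it is unavoidable, we use a formula whose interpolant has to detect cycles in directed graphs.
For $n\ge2$ take variables $q$ and $a_i,c_i,p_i$ for $i<n$, and put
\[
\phi_n=\nec\bigvee_{i<n}p_i\ \wedge\ \nec\bigwedge_{j<n}(q\wedge c_j\to p_j)\ \wedge\ \bigwedge_{i<n}\big(p_i\interp(q\wedge a_i)\big).
\]
Then $|\phi_n|=O(n)$, and $b=n+2$ for this formula.
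Let $V_n=\{a_i,\neg a_i,c_i,\neg c_i\mid i<n\}$.

A Veltman model is \emph{flat} if it has no chain $wRxRy$.
In a flat model every $R$-successor satisfies all $\interp$-formulas, so (P) is true everywhere.
The next theorem therefore applies to $\ILz$, $\IL$ and $\ILP$.

\begin{theorem}\label{th:lower}
Let $L\supseteq\ILz$ be sound for flat Veltman models.
Every $L$-uniform interpolant $\iota$ of $\phi_n$ over $V_n$ has at least $n!$ distinct subformulas of shape $\alpha\interp\beta$.
\end{theorem}
\begin{proof}
For a strict linear order $\prec$ on $\{0,\dots,n-1\}$ let
\[
\theta_\prec=\top\interp\bigvee_{i<n}\Big(a_i\wedge\bigwedge_{j\prec i}\neg c_j\Big).
\]
We first show $\ILz\vdash\phi_n\to\theta_\prec$.
Let $w\Vdash\phi_n$ and $x\in R[w]$.
By the first conjunct of $\phi_n$ there is a $\prec$-least $i$ such that $p_i$ holds somewhere in $\{x\}\cup S_w[x]$.
By the third conjunct, some $z\in S_w[x]$ satisfies $q\wedge a_i$.
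For $j\prec i$ we have $z\nVdash p_j$, hence $z\nVdash c_j$ by the second conjunct.
Thus $w\Vdash\theta_\prec$.
It follows that $L\vdash\iota\to\theta_\prec$.

By a \emph{graph} we mean a non-empty set of edges $(i,j)$ with $i,j<n$ and $i\ne j$.
A family $\mathcal Y$ of graphs determines a flat Veltman model $M(\mathcal Y)$.
It has a root $r$, where all variables are false, and a leaf $(Y,e)$ for each $e\in Y\in\mathcal Y$.
Two leaves are $S_r$-related iff they have the same first component.
Among the variables of $V_n$, exactly $a_i$ and $c_j$ are true at $(Y,(i,j))$.
The truth of a subformula of $\iota$ at a leaf $(Y,e)$ depends only on $e$, so we may speak of edges satisfying it.

Let $\mathcal Y_0$ be the family of all graphs that contain two opposite edges.
In each $Y\in\mathcal Y_0$ choose such edges $(i,j)$ and $(j,i)$.
Among the leaves of $Y$, make $q$ true at exactly these two, make $p_i$ and $p_j$ true everywhere, and make the other $p_l$ false.
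Then $r\Vdash\phi_n$, so $\iota$ holds at the root of $M(\mathcal Y_0)$.

Now let $T_\prec=\{(i,j)\mid j\prec i\}$.
No edge of $T_\prec$ satisfies the succedent of $\theta_\prec$.
Hence $\theta_\prec$, and with it $\iota$, fails at the root of $M(\mathcal Y_0\cup\{T_\prec\})$.
The two roots agree on all variables, so they disagree on some subformula $\alpha_\prec\interp\beta_\prec$ of $\iota$.
Say that a graph \emph{refutes} $\alpha\interp\beta$ if it has an edge satisfying $\alpha$ and no edge satisfying $\beta$.
The root of $M(\mathcal Y)$ satisfies $\alpha\interp\beta$ iff no member of $\mathcal Y$ refutes it.
So $T_\prec$ refutes $\alpha_\prec\interp\beta_\prec$, and no member of $\mathcal Y_0$ does.

Suppose that two different orders $\prec$ and $\prec'$ gave the same subformula.
Then $T_\prec\cup T_{\prec'}$ would refute it too.
But the orders disagree on some pair, so this union belongs to $\mathcal Y_0$, a contradiction.
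Thus the $n!$ orders give $n!$ distinct subformulas.
\end{proof}

\subsection{The case of $\GL$}

A \emph{$\nec$-formula} is a formula in which every $\interp$ has succedent $\bot$.
Its truth does not depend on the relations $S_w$.
We identify $\GL$ with the set of $\nec$-formulas that are true in all finite strict partial orders, as the standard completeness theorem allows.
Interpolation for $\GL$ refers to $\nec$-formulas only.

\begin{theorem}\label{th:GL}
Every $\nec$-formula of size $n$ has, over every vocabulary, a $\GL$-uniform Lyndon interpolant of size $2^{O(n)}$ and modal depth $O(n)$.
In the worst case, size $2^{\Omega(n)}$ is necessary even for $\GL$-uniform interpolants.
\end{theorem}
\begin{proof}
Let $\iota$ be the $\ILz$-interpolant of the $\nec$-formula $\phi$.
In its construction every $\beta_i$ is $\bot$, and $E_k(\Xi,\bot)=\bot$ because no saturated set contains $\bot$.
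So $B_k(\Theta,s)$ is equivalent to $[C_k(\Theta,\Theta_K),\bot]$, where $K$ is the set of entries of $s$.
If we keep one such conjunct for each $K\subseteq I(t)$, the count in Theorem~\ref{th:upper} gives size $2^{O(n)}$.

Now replace every $[\alpha,\beta]$ by $\nec(\alpha\vee\pos\beta)$ and every $\dia\gamma\delta$ by $\pos(\gamma\wedge\nec\delta)$.
This introduces no new literals and costs a constant factor in size and depth.
The resulting $\nec$-formula $\iota'$ agrees with $\iota$ in all models in which $S_w[x]=R[x]$ whenever $wRx$.
Every finite strict partial order expands to such a model.
Hence $\iota'$ inherits conditions 2 and 3 of Definition~\ref{def:ulip} from $\iota$.

Exponential lower bounds for $\GL$ are known \cite{TKW}.
For completeness we give a short variant with a formula of linear length, namely
\[
\pos q\wedge\bigwedge_{i<n}\Big(\big(a_i\to\nec(q\to a_i)\big)\wedge\big(\neg a_i\to\nec(q\to\neg a_i)\big)\Big).
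\]
Let $\eta$ be a uniform interpolant in the variables $a_i$.
Identify each valuation $\sigma$ of these variables with the conjunction of its literals, so that $\GL\vdash\eta\to(\sigma\to\pos\sigma)$.
Take a root with valuation $\sigma$ and one leaf for each of the $2^n$ valuations.
Making $q$ true at exactly the leaf $\sigma$ shows that $\eta$ holds at the root.
If we delete that leaf, $\eta$ fails.
So $\eta$ has a subformula $\alpha\interp\bot$ such that $\sigma$ is the only leaf satisfying $\alpha$.
These $2^n$ subformulas are distinct.
\end{proof}

\section{Uniform Lyndon interpolation for other logics}\label{sec:other}

Say that a logic has \emph{small interpolants} if every formula of size $n$ has, over every vocabulary, a uniform Lyndon interpolant of size $2^{O(n\log n)}$ and modal depth $O(n)$.
By Theorem~\ref{th:upper}, $\IL$ has small interpolants.
We transfer this by translations.
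Each translation below introduces no new literals and increases size and modal depth by at most a constant factor, as is clear from its clauses.
So only conditions 2 and 3 of Definition~\ref{def:ulip} will need an argument.

\subsection{The logic $\IL^\omega$}

For normal formulas define $\chi^+$ by
\[
[\alpha,\beta]^+=[\alpha,\beta]\wedge(\alpha^+\vee\pos\beta),\qquad\dia\gamma\delta^+=\dia\gamma\delta,
\]
letting $+$ fix literals and constants and commute with $\wedge$ and $\vee$.
The next proof adds a tail of worlds below the root, a device that goes back to Solovay \cite{Solovay}.

\begin{lemma}\label{lm:plus}
For every normal formula $\chi$:
\begin{enumerate}
\item $\IL^\omega\vdash\chi\leftrightarrow\chi^+$.
\item $\IL^\omega\vdash\neg\chi$ implies $\IL\vdash\neg\chi^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
We have $\IL\vdash[\alpha,\beta]\to\nec\alpha\vee\pos\beta$, hence $\IL^\omega\vdash[\alpha,\beta]\to\alpha\vee\pos\beta$.
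The claim follows by induction on $\chi$, using only propositional reasoning.

Proof of 2.
Let $\IL\vdash\bigwedge_{l<h}(\nec\xi_l\to\xi_l)\to\neg\chi$, and suppose that $\chi^+$ holds at the root $r_0$ of a Veltman model with set of worlds $W$.
Add worlds $r_1,\dots,r_h$ with the valuation of $r_0$.
For $1\le k\le h$ put $R[r_k]=W\cup\{r_1,\dots,r_{k-1}\}$ and
\[
S_{r_k}[x]=S_{r_0}[x]\ \text{ for }x\in R[r_0],\qquad S_{r_k}[r_j]=\{r_j\}\cup R[r_j]\ \text{ for }j<k.
\]
This is again a Veltman model.

By induction on normal $\xi$, if $r_0\Vdash\xi^+$, then all $r_k$ satisfy $\xi$.
The only case that needs attention is $\xi=[\alpha,\beta]$ at a successor $r_j$ of $r_k$.
If $r_0\Vdash\alpha^+$, then $r_j\Vdash\alpha$ by the induction hypothesis.
Otherwise $r_0\Vdash\pos\beta$, and $\beta$ holds somewhere in $R[r_0]\subseteq S_{r_k}[r_j]$.

So all of $r_0,\dots,r_h$ satisfy $\chi$.
They form an $R$-chain, so each $\nec\xi_l\to\xi_l$ fails at no more than one of them.
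Some $r_k$ therefore satisfies all $h$ of these formulas together with $\chi$, which contradicts soundness.
By completeness, $\IL\vdash\neg\chi^+$.
\end{proof}

\begin{theorem}\label{th:omega}
$\IL^\omega$ has small interpolants.
\end{theorem}
\begin{proof}
Let $\phi$ be normal, and let $\iota$ be the $\IL$-interpolant of $\phi^+$ over $V$.
Then $\IL^\omega\vdash\phi\to\iota$ by Lemma~\ref{lm:plus}(1).
Let $\psi$ be as in condition 3, and let $\nu$ be the normal form of $\neg\psi$.
Lemma~\ref{lm:plus}(2), applied to $\phi\wedge\nu$, gives $\IL\vdash\phi^+\to\neg\nu^+$.
Since $\lit(\neg\nu^+)\subseteq\lit(\psi)$, we get $\IL\vdash\iota\to\neg\nu^+$.
Hence $\IL^\omega\vdash\iota\to\psi$ by Lemma~\ref{lm:plus}(1).
\end{proof}

\subsection{The logics $\ILP$ and $\ILP^\omega$}

Here we follow \cite{AHD,HSS}.
Let $\sharp$ fix variables and $\bot$, commute with $\to$, and satisfy $(\alpha\interp\beta)^\sharp=\boxdot(\alpha^\sharp\interp\beta^\sharp)$.
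It is shown in \cite[Section 7.4]{HSS} that $\ILP\vdash\chi\leftrightarrow\chi^\sharp$, and that $\ILP\vdash\chi$ implies $\IL\vdash\chi^\sharp$.

\begin{theorem}\label{th:ILP}
$\ILP$ and $\ILP^\omega$ have small interpolants.
\end{theorem}
\begin{proof}
Let $\iota$ be the $\IL$-interpolant of $\phi^\sharp$ over $V$.
Then $\ILP\vdash\phi\to\iota$.
If $\psi$ is as in condition 3 for $\ILP$, then $\IL\vdash\phi^\sharp\to\psi^\sharp$.
Hence $\IL\vdash\iota\to\psi^\sharp$, and so $\ILP\vdash\iota\to\psi$.

The translation of $\nec\xi\to\xi$ is $\boxdot\nec\xi^\sharp\to\xi^\sharp$, which is provable in $\IL^\omega$.
Thus $\ILP^\omega\vdash\chi$ implies $\IL^\omega\vdash\chi^\sharp$, and the same argument derives the second claim from Theorem~\ref{th:omega}.
\end{proof}

Theorems~\ref{th:upper}, \ref{th:lower} and~\ref{th:ILP} together give the announced tight bound.

\begin{corollary}
In each of $\ILz$, $\IL$ and $\ILP$, the worst-case size of a smallest uniform Lyndon interpolant of a formula of size at most $n$ is $2^{\Theta(n\log n)}$.
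The same holds for uniform interpolants.
\end{corollary}

\subsection{Unary interpretability logics}

A formula is \emph{unary} if each of its $\interp$-subformulas has the shape $\alpha\interp\bot$ or $\top\interp\beta$.
The \emph{unary fragment} of a logic consists of its unary theorems.
When we speak of interpolation for a unary fragment, $\phi$, $\iota$ and $\psi$ all have to be unary.

For $\kappa\in\{\top,\nec\bot\}$, let the translation $\chi\mapsto\chi^\kappa$ fix variables and $\bot$, commute with $\to$, and satisfy
\[
(\alpha\interp\beta)^\kappa=\nec(\alpha^\kappa\to\beta^\kappa\vee\pos\beta^\kappa)\ \vee\ \big(\top\interp(\beta^\kappa\wedge\kappa)\big).
\]
Every $\chi^\kappa$ is unary.

\begin{lemma}\label{lm:unary}
The translations have the following properties.
\begin{enumerate}
\item If $\chi$ is unary, then $\IL\vdash\chi\leftrightarrow\chi^\top$ and $\ILM\vdash\chi\leftrightarrow\chi^{\nec\bot}$.
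\item For $L\in\{\IL,\ILP\}$, $L\vdash\chi$ implies $L\vdash\chi^\top$.
\item $\ILM\vdash\chi$ implies $\IL\vdash\chi^{\nec\bot}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a Veltman model each set $S_w[x]$ is non-empty and $w$-closed, so it contains a world without successors.
Hence $\IL\vdash\top\interp\kappa$.
We also have
\begin{equation}\tag{i}
\IL\vdash\nec(\alpha\to\beta\vee\pos\beta)\wedge\big(\top\interp(\alpha\wedge\kappa)\big)\to\big(\top\interp(\beta\wedge\kappa)\big).
\end{equation}
For $\kappa=\top$ this follows from $(\beta\vee\pos\beta)\interp\beta$, (J1) and (J2).
For $\kappa=\nec\bot$ the first premise implies $\nec(\alpha\wedge\kappa\to\beta\wedge\kappa)$, and we use (J1) and (J2) again.
Next, $\IL$ proves
\begin{equation}\tag{ii}
(\alpha\interp\bot)^\kappa\leftrightarrow(\alpha^\kappa\interp\bot),\qquad(\top\interp\beta)^\kappa\leftrightarrow\big(\top\interp(\beta^\kappa\wedge\kappa)\big).
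\end{equation}
In the first translation the right disjunct is equivalent to $\nec\bot$, so it implies the left one.
In the second the left disjunct implies the right one, by (i) and $\top\interp\kappa$.

Proof of 1.
By (M), (J2) and $\top\interp\nec\bot$, the logic $\ILM$ proves $(\top\interp\beta)\leftrightarrow(\top\interp(\beta\wedge\nec\bot))$.
Both claims now follow from (ii) by induction on $\chi$.

Proof of 2 and 3.
We use induction on proofs, and we first check that the translations of the axioms of $\IL$ are provable in $\IL$ for both values of $\kappa$.
By (ii), the translation commutes with $\nec$ and $\pos$ up to provable equivalence.
This takes care of (K), (4), (L) and the rules.
For (J1) and (J5) we use the left disjunct of the translation.
In (J3) all three $\interp$-formulas have the same right disjunct, and the left disjuncts of the premises give that of the conclusion.
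Axiom (J4) follows propositionally from an instance of (J2).

For (J2), assume $(\alpha\interp\xi)^\kappa$ and $(\xi\interp\beta)^\kappa$.
If the right disjunct of the second formula holds, we are done.
Otherwise $\nec(\xi^\kappa\to\beta^\kappa\vee\pos\beta^\kappa)$ holds.
Then the left disjunct of $(\alpha\interp\xi)^\kappa$ yields that of $(\alpha\interp\beta)^\kappa$ by (K) and (4), and the right disjunct yields the right one by (i).

The translation of (P) is provable in $\ILP$, since each disjunct implies its own necessitation, by (4) and (P) respectively.
Finally, for $\kappa=\nec\bot$ the translation of (M) is provable in $\IL$.
For the left disjunct we use $\pos\beta\wedge\nec\xi\to\pos(\beta\wedge\nec\xi)$, and for the right one $\nec\bot\to\nec\xi$.
\end{proof}

\begin{theorem}\label{th:unary}
The unary fragments of $\IL$, $\ILP$ and $\ILM$ have small interpolants.
\end{theorem}
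\begin{proof}
Let $\phi$ be unary, and let $\psi$ range over the unary formulas as in condition 3 for the logic in question.

For $L\in\{\IL,\ILP\}$, let $\iota$ be the $L$-interpolant of $\phi$ over $V$ in the full language.
By Lemma~\ref{lm:unary}(2), $L$ proves $\phi^\top\to\iota^\top$ and $\iota^\top\to\psi^\top$.
By Lemma~\ref{lm:unary}(1), the unary formula $\iota^\top$ is the desired interpolant.

For $\ILM$, let $\iota$ be the unary $\IL$-interpolant of $\phi^{\nec\bot}$ that we have just obtained.
By Lemma~\ref{lm:unary}(3), $\IL\vdash\phi^{\nec\bot}\to\psi^{\nec\bot}$, so $\IL\vdash\iota\to\psi^{\nec\bot}$.
By Lemma~\ref{lm:unary}(1), $\ILM$ proves $\phi\to\iota$ and $\iota\to\psi$.
\end{proof}

\section{Future work}

Our bounds for $\IL$ and $\ILP$ match for the number of subformulas.
For the length of the interpolant as a tree, a gap remains between $2^{\Omega(n\log n)}$ and $2^{O(n^2\log n)}$.

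The lower bound uses the binary modality, and it uses $n!$ different consequences of a single formula.
It therefore leaves open whether size $2^{O(n)}$ suffices for uniform interpolants in the unary fragments, or for Craig interpolants in $\IL$.

Finally, Lemma~\ref{lm:gluing} creates large $S_w$-clusters.
To treat extensions of $\IL$ whose frame conditions restrict these clusters, one would need a different way of gluing.

\end{document}
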